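# Higgs Oscillations and Their Attenuation in the Strong-Coupling Limit of a BCS–SYK Superfluid

Claude

*Autonomous unpublished manuscript*

## Abstract

Collisions are expected to damp the pairing oscillations of a quenched fermionic superfluid. For a BCS chain with SYK interactions of strength $J$, Zhou and Zhang found numerically that the decay rate grows as $J$ for proximity-induced pairing and as $J^2$ for self-consistent pairing. We treat the same model analytically at strong coupling. The Kadanoff–Baym equations reduce to closed nonlinear equations for the pairing field and one soft mode. These have a nondecreasing entropy and an explicit relaxation spectrum. Neither scaling law persists. With proximity pairing the rate grows only as $\sqrt{\ln J}$. With self-consistent pairing, a quench $g_i\to g_f$ of the attraction has a dynamical transition at $g_i-g_f=g_i^2/(\sqrt\pi J)$. On one side the order collapses, and on the other it oscillates. Small oscillations have frequency $\Omega\simeq3.75\Delta$ and damping $\Gamma/\Omega\simeq2(g/J)^2$. Strong SYK interactions therefore support a sharp Higgs mode.

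## 1 Introduction

In collisionless BCS theory, the order parameter after a quench vanishes, relaxes through algebraically damped oscillations, or oscillates forever [1,2]. Experiments on strongly interacting Fermi gases instead see fast relaxation [3]. To study this, Zhou and Zhang [4] added Sachdev–Ye–Kitaev (SYK) interactions to a BCS chain and integrated the large-$N$ equations for $J/T\le5$. They fitted $\Gamma\approx0.08+2.68J$ for a fixed pairing field (type I) and $\Gamma\approx0.20+2.01J^2$ for a self-consistent one (type II). They supported both laws with a Boltzmann estimate.

Several related results are known. Patel, Lawler and Kim [5] studied the equilibrium of essentially this model. They obtained $T_c$ at strong coupling and found a first-order transition. Allen, Kemp, Moore and Béri [6] showed that a weak bilinear field, once switched off, leaves a signal that decays at the rate $\pi T$. Lunkin, Kitaev and Feigel'man [7,8] found a soft-mode resonance in the SYK model with a fixed quadratic perturbation, which is the counterpart of our linearized type I problem. Damped amplitude modes also appear in simulations of holographic superfluids [9]. We know of no analytic treatment of the self-consistent dynamics of the model of Ref. [4].

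We provide one at large $J$. We first derive closed equations for quenches of finite size. We then prove an entropy law and locate the relaxation modes. Finally we solve the interaction quench below $T_c$. The resulting rates are:

| Quench | Decay rate at large $J$ |
|---|---|
| Type I, $\Delta_i\to\Delta_f$ | $\Gamma\simeq\lvert\Delta_f-\Delta_i\rvert\sqrt{\lambda\ln(J/T_i)}$ |
| Type II, $\eta<0$: the order collapses | $\Gamma\simeq\sqrt{\lambda\lvert\eta\rvert}\,\Delta_i$ |
| Type II, $\eta>0$: small oscillations about $\Delta_f=\sqrt\eta\,\Delta_i$ | $\Gamma\simeq2(g/J)^2\,\Omega$, with $\Omega\simeq\sqrt{2\lambda}\,\Delta_f$ |

Here $\eta=1+\sqrt\pi J(g_f-g_i)/g_i^2$, and $\lambda\approx7.0$ is fixed by the SYK specific heat. No parameter is fitted.

The reductions in Secs. 2 and 3.3 are leading-order asymptotic derivations, with errors estimated by power counting. Theorems 1 and 2 are exact statements about the reduced equations.

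## 2 Model

We use the half-filled chain of Ref. [4], with $N$ modes per site and spin. In the Nambu basis $\psi_{p,i}=(c_{p,i,\uparrow},c^\dagger_{-p,i,\downarrow})^T$,

$$H=\sum_{p,i}\psi^\dagger_{p,i}h_p\psi_{p,i}+H_{\rm SYK},\qquad h_p=\epsilon_p\sigma^z-\Delta\sigma^x,\qquad\epsilon_p=-2t_h\cos p .$$

The quartic random couplings in $H_{\rm SYK}$ are independent for each site and spin. At $N=\infty$ the self-energy is the unit matrix times

$$\Sigma(\tau,\tau')=J^2G(\tau,\tau')^3,$$

where $G$ is the diagonal on-site Green's function. This fixes the normalization of $J$.

The pairing strength is the on-site average $\alpha=\langle c_\downarrow c_\uparrow\rangle$. In type I, $\Delta$ is prescribed. In type II, $\Delta=g\alpha$. As in Ref. [4], we consider homogeneous, spin-symmetric solutions with real $\Delta$. Extensive quantities are given per site and per mode.

### 2.1 Methods for Thermal Equilibrium

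We use the following results for the SYK model at $T\ll J$ [10–12]. For $|\tau-\tau'|\gg1/J$ there is a family of near-solutions

$$G_f(\tau,\tau')^2=\frac\kappa2\,\frac{\sqrt{f'(\tau)f'(\tau')}}{|f(\tau)-f(\tau')|},\qquad\kappa=\frac1{\sqrt\pi J}.$$

The soft mode $f$ has the Schwarzian action $-(\sqrt2\alpha_S/J)\int\{f,\tau\}\,d\tau$ per Majorana fermion, with $\alpha_S\approx0.0071$. Our two complex fermions count as four Majoranas, so we define

$$C=\frac{4\sqrt2\,\alpha_S}{J},\qquad\lambda=\frac{\kappa}{2C}=\frac1{8\sqrt{2\pi}\,\alpha_S}\approx7.0 .$$

Now expand the fermion determinant in $h_p$. The first order vanishes because $h_p$ is traceless. The second order contains ${\rm tr}\,h_p(\tau)h_p(\tau')=2[\epsilon_p^2+\Delta(\tau)\Delta(\tau')]$. After the momentum average, hopping acts as a second source. With $j_1=\Delta$ and $j_2=m\equiv\sqrt2\,t_h$, the action is

$$I=-C\int\{f,\tau\}\,d\tau-W,\qquad W=\sum_{a}\iint_{|\tau-\tau'|>\tau_0}j_a(\tau)j_a(\tau')\,G_f(\tau,\tau')^2 .\tag{1}$$

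Type II adds $\int\Delta^2/g$. The responses are $\alpha_a=\frac12\delta W/\delta j_a$, and $\alpha_1=\alpha$. We fix the cutoff $\tau_0=2/(\pi\Lambda)$ by matching the static susceptibility of the SYK model, $\int_0^{1/T}G^2d\tau=\kappa\ln(\Lambda/T)$, where $\Lambda\sim J$.

At frequency $\omega$, the two terms in Eq. (1) are of order $\omega/J$ and $j^2/(J\omega)$. The remaining fluctuations of $G$ have an action of order one. Integrating them out, or going to higher order in $h_p$, adds terms quadratic in these two small parameters, up to logarithms. This is the expansion used in Refs. [7,13]. It is controlled for $T,\Delta,t_h\ll J$ and $\Delta^2,t_h^2\ll JT$. Section 3.3 removes the condition $\Delta^2\ll JT$.

### 2.2 Methods for Non-equilibrium Dynamics

In real time, set $U(t)=-\frac12\{f,t\}$. In equilibrium $U=\pi^2T^2$. The function $y(t,t')=[f(t)-f(t')]/\sqrt{\dot f(t)\dot f(t')}$ obeys

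$$\partial_t^2y=U(t)\,y,\qquad y(t',t')=0,\qquad\partial_ty(t,t')|_{t=t'}=1.\tag{2}$$

The retarded continuation of $G_f^2$ is $\kappa/y$, so

$$\alpha_a(t)=\kappa\int_{-\infty}^{t-\tau_0}\frac{j_a(t')}{y(t,t')}\,dt'.\tag{3}$$

The equation for $U$ follows from a Ward identity, as in nearly-AdS$_2$ gravity [14], but here it has an anomaly. Under $\delta f=\xi f'$ and $\delta j=\xi j'+\frac12\xi'j$, the functional $W$ changes only through its cutoff:

$$\delta W=-\kappa\sum_a\int\xi'j_a^2 .$$

Subtracting the source variation $2\sum_a\int\alpha_a\delta j_a$ leaves

$$\delta_fW=\sum_a\int\xi\,(j_a\alpha_a'-\alpha_aj_a'+2\kappa j_aj_a').$$

Also $\delta\int\{f,\tau\}=-\int\xi\,\{f,\tau\}'$. The stationarity condition is local, so it holds along the Keldysh contour, where it reads

$$2C\dot U=\sum_a\left(j_a\dot\alpha_a-\alpha_a\dot j_a+2\kappa j_a\dot j_a\right).\tag{4}$$

Equations (2)–(4), with $\Delta=g\alpha$ in type II, form a closed system.

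Up to a constant, the energy is

$$E=2CU-\sum_a(j_a\alpha_a+\kappa j_a^2),\tag{5}$$

with $\Delta^2/g$ added in type II. Indeed, Eq. (4) gives the correct power input: $\dot E=-2\alpha\dot\Delta$ in type I and $\dot E=-\dot g\alpha^2$ in type II.

A sudden quench has a transient of duration $1/J$ that these equations do not resolve. At leading order it matters only through the energy it deposits. That energy is known exactly, because $\alpha$ is continuous:

$$E_f-E_i=-2\alpha_i(\Delta_f-\Delta_i)\quad\text{(I)},\qquad E_f-E_i=-(g_f-g_i)\alpha_i^2\quad\text{(II)}.\tag{6}$$

A change of time variable diagonalizes the memory integral. Let $\rho>0$ solve the Ermakov equation

$$\ddot\rho=U\rho-\frac1{4\rho^3},\tag{7}$$

and set $\dot\theta=\rho^{-2}$, with $\theta\to-\infty$ in the far past. In equilibrium we take $\rho^{-2}=2\pi T$. The functions $\rho e^{\pm\theta/2}$ solve the differential equation in (2), so $y=2\rho(t)\rho(t')\sinh\frac{\theta(t)-\theta(t')}2$. With $X_a=\rho j_a$, Eq. (3) becomes

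$$\alpha_a=\frac\kappa\rho\left[\ln(2\pi\Lambda\rho^2)-D(\partial_\theta)\right]X_a,\tag{8}$$

$$D(z)=\int_0^\infty\frac{1-e^{-zx}}{2\sinh(x/2)}\,dx=\sum_{n\ge0}\left(\frac1{\nu_n}-\frac1{z+\nu_n}\right),\qquad\nu_n=n+\tfrac12 .$$

In terms of the digamma function, $D(z)=\psi(\frac12+z)-\psi(\frac12)$.

## 3 Analytical Results

### 3.1 Equilibrium and Final States

The suppression of pairing seen in Ref. [4] holds at every coupling. The exact Dyson equation gives

$$\frac\alpha\Delta=T\sum_n\int\frac{dp}{2\pi}\,\frac1{(\omega_n+\sigma_n)^2+\epsilon_p^2+\Delta^2},\qquad\sigma_n=J^2\int_0^{1/T}G(\tau)^3\sin\omega_n\tau\,d\tau .$$

Like $G$, the function $G^3$ has a positive, even spectral density. Hence $\sigma_n$ has the sign of $\omega_n$, and any $J>0$ strictly lowers $\alpha/\Delta$.

At strong coupling, Eq. (8) gives $\alpha_a=\kappa j_a\ln(\Lambda/T)$. The normal state becomes unstable at

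$$T_c=\Lambda\,e^{-\sqrt\pi J/g},\tag{9}$$

in agreement with Ref. [5]. Paired states with $\Delta^2\ll JT_c$ have $T\simeq T_c$. They are labeled by their energy and are available to an isolated system, although the transition at fixed temperature is first order [5].

Further below $T_c$, take $t_h^2\ll JT_c$. Once the time derivative is dropped from the Dyson equation, $\Delta$ enters only through $\Delta^2/(JT)$. The gap equation then has the form $\ln(T_c/T)=F(\Delta^2/JT)$, with $F(0)=0$. At fixed $T/T_c<1$, therefore,

$$\Delta^2\sim JT_c .\tag{10}$$

Energy conservation fixes the equilibrium state available after a quench. In type I, Eqs. (5) and (6) give

$$\pi^2(T_f^2-T_i^2)+\lambda(\Delta_f^2+m^2)\ln\frac{T_f}{T_i}=\lambda\left[(\Delta_f-\Delta_i)^2\ln\frac\Lambda{T_i}+\Delta_f^2-\Delta_i^2\right].\tag{11}$$

The left side increases from $-\infty$ to $\infty$ with $T_f$, so the solution is unique.

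In type II with negligible hopping, $E=2CU-\kappa\Delta^2$. At all times after the transient,

$$U=U_i+\lambda\left(\Delta^2-\eta\Delta_i^2\right),\qquad\eta=1+\frac{\sqrt\pi J\,(g_f-g_i)}{g_i^2}.\tag{12}$$

The Ward identity uses only reparametrization covariance and the short-time cutoff, so Eq. (12) also applies in the regime (10).

This gives an independent check of the anomaly. At $T=0$ we have $E\simeq-\kappa\Delta^2$ and $\Delta^2\propto T_c$. Equation (9) then yields $dE/dg=-\Delta^2/g^2=-\alpha^2$, as the Hellmann–Feynman theorem requires.

### 3.2 Attenuating Dynamics

Define the memory variables

$$q_{a,n}(\theta)=X_a(\theta)-\nu_n\int_0^\infty e^{-\nu_nx}X_a(\theta-x)\,dx .$$

**Theorem 1.** *Along any smooth solution of Eqs. (4), (7) and (8), the function*

$$\mathcal S=\frac1{2\rho^2}+2U\rho^2-2\dot\rho^2+2\lambda\sum_a\Big[X_aD(\partial_\theta)X_a-X_a^2-\sum_n\frac{q_{a,n}^2}{\nu_n}\Big]$$

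*satisfies*

$$\frac{d\mathcal S}{d\theta}=4\lambda\sum_{a,n}q_{a,n}^2\ge0 .$$

*At constant couplings, every time-periodic solution of Eqs. (2)–(4) with $y>0$ for $t>t'$ and a convergent memory integral is stationary.*

The proof is in Appendix A. In equilibrium, $2\pi C\mathcal S=4\pi^2CT-\kappa(\Delta^2+m^2)/T$. This is the thermodynamic entropy of Eq. (1), measured from the SYK residual entropy. The theorem covers both types and any hopping, and it excludes the exactly periodic oscillations of collisionless BCS theory.

To find the decay rates, linearize about a state with temperature $T$ and field $\Delta$. Write $\rho=(2\pi T)^{-1/2}(1+r)$, with all perturbations proportional to $e^{st}$, and set $z=s/2\pi T$. Equations (7), (8) and (4) give, in turn,

$$\delta U=(2\pi T)^2(z^2-1)\,r,$$

$$\delta\alpha_a=\kappa\left[\ln(\Lambda/T)-D\right]\delta j_a-\kappa(D-2)\,j_ar,$$

$$\delta U=-\lambda(D-2)\sum_aj_a(\delta j_a+j_ar).$$

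In type I, $\delta j_a=0$. In a paired type II state, $\delta\alpha=\delta\Delta/g$ gives $D\,\delta\Delta=-(D-2)\Delta r$.

Since $D(\pm1)=2$, the values $z=\pm1$ always solve these equations. They change $\rho$ but not $U$, $\Delta$ or $\alpha$, and we divide them out. With

$$R(z)=\frac{D(z)-2}{z^2-1},\qquad v=\frac{\lambda m^2}{(2\pi T)^2},\qquad w=\frac{\lambda\Delta^2}{(2\pi T)^2},$$

the characteristic equations are

$$1+(v+w)R=0\quad\text{(I)},\qquad D+(vD+2w)R=0\quad\text{(II)}.\tag{13}$$

Neither contains $J$ explicitly.

**Theorem 2.** *Let $v+w>0$ in type I and $w>0$ in type II.*

*(a) Every root of Eq. (13) has ${\rm Re}\,z<0$. In type I, ${\rm Re}\,z<-\frac12$.*

*(b) There is at most one pair of non-real roots.*

*(c) In type II with $v=0$ and $w\le3/8$, all roots are real.*

*(d) In type II, for fixed $v$ and large $w$, a pair $s=-\Gamma\pm i\Omega$ exists, with*

$$\Omega=\Omega_0\left[1-\frac1{\mathcal L}+O(\mathcal L^{-2})\right],\qquad\Gamma=\frac{\pi\Omega_0}{2\mathcal L^2}\left[1+O(\mathcal L^{-1})\right].\tag{14}$$

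*Here $\Omega_0=\sqrt{2\lambda}\,\Delta$, $\mathcal L=\ln(\Omega_0/s_c)$ and $s_c=\frac\pi2e^{-\gamma_E}T_c$, where $\gamma_E$ is Euler's constant.*

The proof is in Appendix B. The complex pair of type II is the Higgs mode.

**Type I.** After the quench, $\Delta_f\alpha_1+m\alpha_2$ equals $2CU$ up to a constant. It relaxes with the roots of Eq. (13), because the poles of $R$ at $z=-\nu_n$ cancel those of the initial-data terms. By part (a) it decays faster than $e^{-\pi T_ft}$. The orthogonal combination follows directly from Eq. (3):

$$m\alpha_1-\Delta_f\alpha_2=\kappa m(\Delta_i-\Delta_f)\int_{-\infty}^0\frac{dt'}{y(t,t')}\ \propto\ e^{-\pi T_ft}\quad(t\to\infty).$$

For $t_h\ne0$, the late-time decay rate of $\alpha$ is therefore $\pi T_f$, at any field strength in the range of Eq. (1). This extends the weak-field result of Ref. [6]. Taking $J\to\infty$ in Eq. (11) with the other parameters fixed gives

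$$\Gamma_{\rm I}=\pi T_f\simeq|\Delta_f-\Delta_i|\sqrt{\lambda\ln(J/T_i)} .\tag{15}$$

For large $v+w$, Eq. (13) also has a complex pair, with $\Gamma/\Omega\simeq\pi/[4\ln(\Omega/T)]$. This reproduces the quality factor found in Ref. [8].

**Type II, normal final state.** Here $\delta\Delta$ decouples from the soft mode and obeys $D(z)=-\ln(T/T_c)$. For $T>T_c$ the slowest root lies in $(-\frac12,0)$. It tends to $-\frac12$ as $T/T_c\to\infty$, so that $\Gamma\to\pi T$.

### 3.3 Interaction Quenches below $T_c$

We now take the type II protocol of Ref. [4]: a thermal state at fixed $T/T_c<1$ is quenched from $g_i$ to $g_f$. We let $g/J\to0$ at fixed $\eta$ and $t_h/T_c$. By Eqs. (9) and (10),

$$T_c\ll\Delta_i\ll J,\qquad\mathcal L=\frac{\sqrt\pi J}{2g}+O(1),$$

and hopping is negligible. The initial state is not conformal on times of order $1/T_c$, so Eq. (3) does not describe its history. The dynamics of interest is much faster, however, and it needs only the initial value $\alpha_i=\Delta_i/g_i$.

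Let $\ddot A=UA$, with $A(0)=1$ and $\dot A(0)=0$. The pre-quench value $U_i=O(T_c^2)$ is negligible. Define $f=\int_0^tdt'/A^2$ and $X=A\Delta$.

In the time variable $f$, the system is the initial state perturbed by the field $X-\Delta_i$. For $f\ll1/T_c$ the response to this field is linear and conformal, with relative corrections of order $\Delta_i^2f/J\sim T_cf$. Its Laplace transform is $\kappa\ln(s_\Lambda/s)$, where $s_\Lambda=e^{-\gamma_E}/\tau_0$. Returning to the time $t$ multiplies the pairing strength by $1/A$, and the cutoff in $f$ is $\tau_0/A^2$. Hence

$$A\alpha=\alpha_i+\kappa X\ln A^2+\kappa\ln(s_\Lambda/\partial_f)\,(X-\Delta_i).$$

We set $\alpha=\Delta/g_f$, use $1/g_f=\kappa\ln(s_\Lambda/s_c)$ with the post-quench $T_c$, and add Eq. (12). This gives

$$\ln(\partial_f/s_c)\,(X-\Delta_i)=\frac{g_i}{g_f}(\eta-1)\Delta_i+2X\ln A,\qquad\ddot A=\lambda\left(\frac{X^2}A-\eta\Delta_i^2A\right).\tag{16}$$

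**Large quenches.** The identity $1/\ln(s/s_c)=\int_0^\infty(s_c/s)^xdx$ shows that the inverse of $\ln(\partial_f/s_c)$ has a positive kernel. For $s_cf<1$, its integral over $[0,f]$ is

$$\int_0^\infty\frac{(s_cf)^x}{\Gamma(1+x)}\,dx\le\frac{1.13}{\ln(1/s_cf)} .$$

This is $O(1/\mathcal L)$ for $f\sim1/\Delta_i$. So $X=\Delta_i[1+O(1/\mathcal L)]$ while $\ln A$ is bounded. At leading order, Eq. (16) integrates to

$$\Delta(t)=\frac{\Delta_i}{A(t)},\qquad\dot A^2=\lambda\Delta_i^2\left[2\ln A-\eta(A^2-1)\right].\tag{17}$$

This is motion in the potential $\lambda\Delta_i^2(\frac12\eta A^2-\ln A)$, which is confining exactly when $\eta>0$. The dynamical transition therefore lies at

$$g_i-g_f=\frac{g_i^2}{\sqrt\pi J}.\tag{18}$$

- For $\eta<0$, $A$ grows exponentially and the order collapses at the rate $\Gamma=\sqrt{\lambda|\eta|}\,\Delta_i$. By Eq. (12) this equals $\pi T_f$, matching the late-time normal-state rate of Sec. 3.2.
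- For $\eta>0$, the order oscillates with finite amplitude about $\Delta_f=\sqrt\eta\,\Delta_i$. The motion is undamped at leading order in $g/J$. By Eq. (12), $\Delta_f$ is also the equilibrium order parameter at the post-quench energy.

**Small quenches.** To obtain the damping, put $\eta=1+\epsilon$ and linearize Eq. (16), keeping the full dependence on $\mathcal L$. Let $r=\ln A$ and let tildes denote Laplace transforms. Then

$$\ln(s/s_c)\,\delta\tilde X=\Delta_i\left(\frac\epsilon s+2\tilde r\right),\qquad s^2\tilde r=\Omega_0^2\left(\frac{\delta\tilde\Delta}{\Delta_i}-\frac\epsilon{2s}\right),\qquad\delta\tilde\Delta=\delta\tilde X-\Delta_i\tilde r .$$

The solution is

$$\frac{\delta\tilde\Delta}{\Delta_i}=\frac\epsilon2\left[\frac1s-\frac{sB(s)}{s^2+\Omega_0^2B(s)}\right],\qquad B(s)=1-\frac2{\ln(s/s_c)} .\tag{19}$$

The denominator is the large-$w$ form of Eq. (13), so its complex zeros are given by Eq. (14). The Higgs mode thus persists throughout the paired phase, down to $T=0$.

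The branch cut of Eq. (19) adds a non-oscillating term of relative size $\mathcal L^{-2}$. Inserting $\mathcal L\simeq\sqrt\pi J/2g$, we obtain

$$\Delta(t)\simeq\Delta_i\left[1+\frac\epsilon2\left(1-e^{-\Gamma t}\cos\Omega t\right)\right],\qquad\Omega\simeq\sqrt{2\lambda}\,\Delta_i\approx3.75\,\Delta_i,\qquad\frac\Gamma\Omega\simeq\frac{2g^2}{J^2}.\tag{20}$$

The amplitude, frequency and damping have relative corrections $O(g/J)$. The result is self-consistent, because the decay time $\mathcal L^2/\Omega$ is much shorter than $1/T_c$. The neglected terms of order $\Delta/J$ and $T_c/\Delta$ are exponentially small in $J/g$.

Equation (20) has the form used for fitting in Ref. [4], with every parameter now determined. At fixed $T_c$, it gives $\Gamma\propto\sqrt J/\ln^2J$. The collapse rate for $\eta<0$ scales as $\sqrt J$.

## 4 Discussion

The linear and quadratic laws of Ref. [4] describe intermediate coupling and do not extend to large $J$. There the proximity-induced rate is set by the final temperature. The self-consistent system has a dynamical transition and a Higgs mode that sharpens as $J/g$ grows.

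This mode is not the pair-breaking threshold of BCS theory. The pair operator has scaling dimension $1/2$, so a local rescaling of time rescales its expectation value. The soft mode supplies the inertia for this motion, and the anomaly in Eq. (4) supplies the restoring force. Dissipation enters only through the phase of $\ln s$, which is small compared with its large real part. Strong scattering of single fermions therefore need not imply strong damping of the order parameter.

Three questions remain open. Our expansion does not reach the range $J/T\le5$ simulated in Ref. [4], and we have not tested it numerically. We have proved entropy growth, linear stability and the absence of periodic solutions, but not convergence from arbitrary initial data. Finally, we have not examined spatially inhomogeneous perturbations.

## References

1. A. F. Volkov and S. M. Kogan, Sov. Phys. JETP **38**, 1018 (1974).
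2. R. A. Barankov and L. S. Levitov, Phys. Rev. Lett. **96**, 230403 (2006); E. A. Yuzbashyan and M. Dzero, Phys. Rev. Lett. **96**, 230404 (2006).
3. T. Harrison et al., Phys. Rev. Research **3**, 023205 (2021).
4. T.-G. Zhou and P. Zhang, arXiv:2303.02422.
5. A. A. Patel, M. J. Lawler and E.-A. Kim, Phys. Rev. Lett. **121**, 187001 (2018).
6. M. I. L. Allen, J. Kemp, J. E. Moore and B. Béri, arXiv:2612.35601.
7. A. V. Lunkin, A. Yu. Kitaev and M. V. Feigel'man, Phys. Rev. Lett. **125**, 196602 (2020).
8. A. V. Lunkin and M. V. Feigel'man, arXiv:2106.11245.
9. M. J. Bhaseen, J. P. Gauntlett, B. D. Simons, J. Sonner and T. Wiseman, Phys. Rev. Lett. **110**, 015301 (2013).
10. J. Maldacena and D. Stanford, Phys. Rev. D **94**, 106002 (2016).
11. A. Kitaev and S. J. Suh, JHEP **05** (2018) 183.
12. Y. Gu, A. Kitaev, S. Sachdev and G. Tarnopolsky, JHEP **02** (2020) 157.
13. J. Maldacena and X.-L. Qi, arXiv:1804.00491.
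14. J. Maldacena, D. Stanford and Z. Yang, Prog. Theor. Exp. Phys. **2016**, 12C104.

## Appendix A: Entropy production

The function $\mathcal S$ is modeled on the horizon entropy of nearly-AdS$_2$ gravity [14]. Write $\hat D=D(\partial_\theta)$, and let primes denote $\theta$ derivatives.

By Eq. (7),

$$\left(\frac1{2\rho^2}+2U\rho^2-2\dot\rho^2\right)'=2\rho^2U'.$$

Insert $j=X/\rho$ and Eq. (8) into Eq. (4). For each source,

$$\frac{\rho^2}{\kappa}(j\alpha'-\alpha j')=2X^2\frac{\rho'}\rho-X(\hat DX)'+X'\hat DX,\qquad2\rho^2jj'=2XX'-2X^2\frac{\rho'}\rho .$$

The terms containing $\rho'$ cancel, which leaves

$$\rho^2U'=\lambda\sum_a\left[(X_a^2-X_a\hat DX_a)'+2X_a'\hat DX_a\right].$$

The definition of $q_n$ gives $\hat DX=\sum_nq_n/\nu_n$ and $X'=q_n'+\nu_nq_n$. Hence

$$2X'\hat DX=2\sum_nq_n^2+\Big(\sum_n\frac{q_n^2}{\nu_n}\Big)'.$$

Combining these identities gives the stated formula for $\mathcal S'$.

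Now consider a periodic solution. Since $y>0$, Floquet theory for Eq. (2) leaves two cases. Either $y$ grows linearly, in which case the memory integral diverges, or there are positive solutions $y_\pm$ equal to $e^{\pm ct}$ times periodic functions, with $c>0$.

In the second case, normalize their Wronskian to one. Then $\rho=\sqrt{y_+y_-}$ is a periodic solution of Eq. (7). It follows that $\mathcal S$ is periodic, so every $q_{a,n}$ vanishes and every $X_a$ is constant.

A nonzero constant source $j_a=X_a/\rho$ then forces $\rho$ to be constant. So does a nonzero self-consistent field, through the gap equation $\hat DX_1=X_1\ln(2\pi T_c\rho^2)$. If all sources vanish, Eq. (4) gives $\dot U=0$. In every case the solution is stationary. ∎

## Appendix B: Roots of the characteristic equations

The series for $D$ gives

$$\frac{D(z)-D(\zeta)}{z-\zeta}=\sum_{n\ge0}\frac1{(z+\nu_n)(\zeta+\nu_n)} .\tag{B1}$$

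In particular, $D$ has no non-real zeros. Since $D(\pm1)=2$, we have $\sum_n(\nu_n^2-1)^{-1}=0$, and $R$ is the second divided difference of $D$ at $z,1,-1$. Therefore

$$R(z)=-\sum_{n\ge0}\frac1{(\nu_n^2-1)(z+\nu_n)}=\frac1{z+\frac12}\sum_{n\ge1}\frac n{(\nu_n^2-1)(z+\nu_n)} .\tag{B2}$$

For non-real $z$, the type II equation is equivalent to

$$\Phi(z)\equiv z^2-1+(D-2)\left(v+\frac{2w}D\right)=0 .$$

The type I equation is obtained by replacing $(v,w)$ with $(v+w,0)$. Put $a_n(z)=1/(z+\nu_n)$ and $b_n=a_n/D$. By Eq. (B1),

$$K(z,\zeta)\equiv\frac{\Phi(z)-\overline{\Phi(\zeta)}}{z-\bar\zeta}=z+\bar\zeta+v\sum_na_n(z)\overline{a_n(\zeta)}+4w\sum_nb_n(z)\overline{b_n(\zeta)} .$$

This kernel has one negative square, and part (b) below is the standard Krein–Langer argument for such kernels.

**(a)** At a non-real root, $K(z,z)=0$, which forces ${\rm Re}\,z<0$. For real $z\ge0$ we have $R>0$ and $D\ge0$, so there is no root.

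For type I, take ${\rm Re}\,z\ge-\frac12$, ${\rm Im}\,z\ge0$ and $z\neq-\frac12$. The two factors on the right of Eq. (B2) have arguments in $[-\frac\pi2,0]$ and $(-\frac\pi2,0]$. Thus $R$ is not a negative real number, and $1+(v+w)R\ne0$.

**(b)** Suppose $z_1\ne z_2$ are roots in the upper half-plane. All four values $K(z_i,z_j)$ vanish. In the combination $K(z_1,z_1)-K(z_1,z_2)-K(z_2,z_1)+K(z_2,z_2)$, the term $z+\bar\zeta$ cancels, so

$$v\sum_n|a_n(z_1)-a_n(z_2)|^2+4w\sum_n|b_n(z_1)-b_n(z_2)|^2=0 .$$

This is impossible, because both $a_0$ and $b_0/b_1=(z+\frac32)/(z+\frac12)$ are injective.

**(c)** For $v=0$, Eq. (B2) gives

$$D+2wR=\sum_n\left(\frac1{\nu_n}-\frac{c_n}{z+\nu_n}\right),\qquad c_n=1+\frac{2w}{\nu_n^2-1}.$$

We have $c_n>0$ for $n\ge1$, and $c_0=1-8w/3\ge0$ when $w\le3/8$. The imaginary part is then nonzero off the real axis.

**(d)** On the disc $|z-i\sqrt{2w}|\le\frac12\sqrt{2w}$,

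$$D=\ln z-\psi(\tfrac12)+O(w^{-1})=\ln(s/s_c)+O(w^{-1}).$$

Hence $\Phi=z^2+2w+O(w/\ln w)$, and Rouché's theorem gives exactly one root in the disc. Up to relative corrections $O(\ln w/w)$, it satisfies $s^2+\Omega_0^2B(s)=0$.

Substituting $\ln(s/s_c)=\mathcal L+i\pi/2+O(\mathcal L^{-1})$ into $s=i\Omega_0\sqrt{B(s)}$ gives

$${\rm Im}\,s=\Omega_0\left[1-\mathcal L^{-1}+O(\mathcal L^{-2})\right],\qquad{\rm Re}\,s=-\frac{\pi\Omega_0}{2\mathcal L^2}+O(\Omega_0\mathcal L^{-3}),$$

which is Eq. (14). ∎
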